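\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Self-similar solutions to the wave kinetic equation]{Self-similar solutions to the wave kinetic equation of the cubic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-similar solutions with finite energy are constructed for the isotropic four-wave kinetic equation of the three-dimensional cubic Schr\"odinger equation, together with self-similar solutions emanating from $\omega^{-\nu}$ for every $\nu\in(1,5/2)$. They are positive classical solutions, lose mass through the origin, and obey the Kolmogorov-Zakharov law on average at low frequencies. They are obtained as limits of steady states of a regularised equation in scaling variables, and compactness comes from a doubling inequality.
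\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%

Wave kinetic equations govern the spectrum of a large system of weakly interacting dispersive waves. For the cubic Schr\"odinger equation in $\mathbb{R}^3$, a rigorous derivation is given in \cite{DeHa23}. When the spectrum $n$ depends on the wave vector $k$ only through the frequency $\omega=|k|^2$, the equation reads, in a suitable unit of time,
\begin{subequations}\label{wke}
\begin{equation}
\partial_t n(t,\omega)=\cC n(t,\omega)\ ,\qquad (t,\omega)\in(0,\infty)^2\ ,
\end{equation}
where
\begin{equation}\label{coll}
\cC n(\omega_1):=\frac{1}{\sqrt{\omega_1}}\iint \min_{1\le i\le4}\sqrt{\omega_i}\ \big[(n_1+n_2)n_3n_4-(n_3+n_4)n_1n_2\big]\dd\omega_3\dd\omega_4\ .
\end{equation}
\end{subequations}
Here $n_i=n(\omega_i)$, $\omega_2=\omega_3+\omega_4-\omega_1$, and the integral is over the set where all frequencies are positive. The mass density is $g=\sqrt{\omega}\,n$, and both the mass $\int g\dd\omega$ and the energy $\int\omega g\dd\omega$ are formally conserved.

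Conservation of mass may fail. It is shown in \cite{EsVe15} that bounded solutions can blow up in finite time and that measure-valued solutions can develop a Dirac mass at $\omega=0$, called a \textit{condensate}. The simplest solution which loses mass is the stationary \textit{Kolmogorov-Zakharov spectrum} $\omega^{-7/6}$, which carries a constant flux of mass to the origin \cite{DNPZ92}. Two notions of solution are accordingly distinguished in \cite{EsVe15}. If the condensate is \textit{interacting}, it takes part in the collisions and adds quadratic terms to \eqref{wke}. If it is \textit{non-interacting}, the mass reaching the origin leaves the system and \eqref{wke} holds as it stands for $\omega>0$. We are concerned with the second situation.

If $n$ solves \eqref{wke}, then so does $(t,\omega)\mapsto \alpha\beta\, n(\alpha^2t,\beta\omega)$ for all $\alpha,\beta>0$. This leads one to look, for $\nu>1$, for self-similar solutions
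\begin{equation}\label{ansatz}
n_S(t,\omega)=\ell(t)^{-\nu}\psi\Big(\frac{\omega}{\ell(t)}\Big)\ ,\qquad \ell(t):=\big(2(\nu-1)t\big)^{1/(2(\nu-1))}\ ,
\end{equation}
the profile $\psi$ being a solution to
\begin{equation}\label{profile}
-\nu\psi(\omega)-\omega\psi'(\omega)=\cC\psi(\omega)\ ,\qquad \omega>0\ .
\end{equation}
Two cases are of particular interest. The first one is $\nu=5/2$, the only value compatible with a finite and constant energy. The energy then travels to infinity with $|k|\sim t^{1/6}$. This is the expected form of the freely evolving direct cascade, see \cite{ZSKN23} and the heuristic discussion which closes \cite{EsVe15}. The second one is $\nu\approx1.23$. Numerical simulations indicate that, at the blow-up time, the spectrum behaves as $\omega^{-\nu}$ near the origin for this value of $\nu$ \cite{LLPR01,SeTk97}. Its continuation past that time calls for a solution of the form \eqref{ansatz} with initial value $\omega^{-\nu}$.

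The closest rigorous results are those of Kierkels and Vel\'azquez \cite{KiVe15,KiVe16}. They construct self-similar solutions, with finite energy or with fat tails, to the \textit{quadratic} equation which approximates \eqref{wke} when an interacting condensate holds most of the mass. For the cubic equation, the theory of solutions with a flux of mass to the origin is perturbative. Solutions behaving as $\omega^{-7/6}$ near zero are constructed for short times in \cite{EMV08}, for the closely related Uehling-Uhlenbeck equation, and stationary solutions close to the Kolmogorov-Zakharov spectrum are constructed in \cite{CDG24}. We are not aware of any existence result for \eqref{profile} with $\nu>1$, apart from the explicit solution $\omega^{-7/6}$ for $\nu=7/6$. The aim of this paper is to solve \eqref{profile} for all $\nu\in(1,5/2]$.

We first recall the weak form of \eqref{coll}. For a function $\vartheta$ on $[0,\infty)$ and $0\le x\le y\le z$, we set $\Delta_\vartheta:=\delta^1_\vartheta+w\,\delta^2_\vartheta$, where
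\begin{equation}\label{Delta}
\begin{split}
\delta^1_\vartheta&:=\vartheta(z+y-x)+\vartheta(z-y+x)-2\vartheta(z)\ ,\\
\delta^2_\vartheta&:=\vartheta(z)+\vartheta(x+y-z)-\vartheta(x)-\vartheta(y)\ ,\qquad w:=\Big(\frac{x+y-z}{x}\Big)^{1/2}\in(0,1]\ ,
\end{split}
\end{equation}
if $z<x+y$. If $z\ge x+y$, we keep the definition of $\delta^1_\vartheta$ and put $w=\delta_\vartheta^2=0$. We then define
\begin{equation}\label{Q}
\cQ[g;\vartheta]:=2\iiint_{0<x<y<z}\frac{\Delta_\vartheta(x,y,z)}{\sqrt{yz}}\,g(x)g(y)g(z)\dd x\dd y\dd z\ .
\end{equation}
Let $\vartheta\in C_c(0,\infty)$ and assume that the four terms in \eqref{coll} converge absolutely and are locally bounded functions of $\omega_1$. The symmetries of \eqref{coll} give
\begin{equation}\label{sym}
\int_0^\infty\vartheta\sqrt\omega\,\cC n\dd\omega=\iiint\min_i\sqrt{\omega_i}\ n_1n_2n_3\,(\vartheta_3+\vartheta_4-\vartheta_1-\vartheta_2)\dd\omega_1\dd\omega_2\dd\omega_3=\cQ[\sqrt\omega\,n;\vartheta]\ ,
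\end{equation}
the last identity being obtained by summing over the six orderings of $(\omega_1,\omega_2,\omega_3)$.

\begin{theorem}\label{main}
Let $\nu\in(1,5/2]$ and $\rho:=3/2-\nu$. There are a positive function $\psi\in C^1(0,\infty)$ and positive constants $J$, $c$, and $C$ such that the following holds, with $G:=\sqrt\omega\,\psi$.
\begin{itemize}
\item[(a)] The four terms defining $\cC\psi(\omega)$ converge absolutely for all $\omega>0$ and $\psi$ solves \eqref{profile}. Thus $n_S$ is a classical solution to \eqref{wke}.
\item[(b)] For $r\in(0,1]$,
\begin{equation}\label{KZ}
c\,r^{1/3}\le\int_0^rG(\omega)\dd\omega\le C\,r^{1/3}\ ,
\end{equation}
and, for all $\vartheta\in C_c^2([0,\infty))$,
\begin{equation}\label{weak}
\cQ[G;\vartheta]=J\vartheta(0)+\int_0^\infty(\rho\vartheta+\omega\vartheta')\,G\dd\omega\ .
\end{equation}
\item[(c)] If $\nu=5/2$, then $\int_0^\infty\omega G\dd\omega=1$, $\int_0^\infty G\dd\omega=J$, and $\psi(\omega)\le Ce^{-c\omega}$ for $\omega\ge1$.
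\item[(d)] If $\nu<5/2$, then $|\omega^\nu\psi(\omega)-1|\le C\omega^{-\kappa}$ for $\omega\ge1$, where $\kappa:=\min\{1/3,2(\nu-1)\}$. In particular, $n_S(t,\omega)\to\omega^{-\nu}$ as $t\to0$, locally uniformly in $\omega>0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}
Equation \eqref{profile} is invariant under $\psi\mapsto\beta\psi(\beta\,\cdot)$, so the energy in (c) and the amplitude of the tail in (d) may be given any positive value. By \eqref{weak}, the density $g_S=\sqrt\omega\,n_S$ satisfies
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int_0^\infty\vartheta\,g_S(t)\dd\omega=\cQ[g_S(t);\vartheta]-J\,\ell(t)^{3\rho-1}\,\vartheta(0)\ ,
\]
so that mass leaves through the origin at the rate $J\ell(t)^{3\rho-1}>0$. For $\nu=5/2$, the energy is constant and the mass is $J(3t)^{-1/3}$. For $\nu\in(1,3/2)$, the mass lost during $(0,t)$ is $J\ell(t)^\rho/\rho$, which is proportional to $t^{(3-2\nu)/(4(\nu-1))}$. This is the exponent found by scaling for the growth of the condensate in \cite{LLPR01}, where the condensate is however coupled to the other waves.
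\end{remark}

The bounds \eqref{KZ} say that $\psi$ is of order $\omega^{-7/6}$ on average near zero, whatever the value of $\nu$. The restriction $\nu\le5/2$ is needed, since there is no profile with finite mass for $\nu>5/2$, see Remark~\ref{rem2}. We do not prove that $\omega^{7/6}\psi(\omega)$ has a limit at zero, nor that the profiles are unique or attracting. The backward self-similar solutions which are expected to describe blow-up are not considered either.

The proof follows the scheme used by Lauren\c{c}ot \cite{Laur19} for coagulation-fragmentation equations, which has its roots in \cite{EMRR05,FoLa05,GPV04}. The equation is regularised and written in scaling variables, a steady state is found in an invariant convex and compact set, and the regularisation is removed by weak compactness in $L^1$. The scheme applies because, on convex test functions, $\cQ$ is dominated by a coagulation operator (Lemma~\ref{Lconv}). There is however a new obstacle. In \cite{Laur19}, the invariant sets all lie in one weakly compact subset of $L^1$. Here, collisions leave any Dirac mass at rest, while the change of variables drives it to the origin. Our invariant sets therefore degenerate with the regularisation, and we have to prevent the steady states from concentrating near zero. Otherwise their limit would contain an interacting condensate and would not solve \eqref{profile}.

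The natural tool is the flux of mass, from which averaged bounds are obtained for coagulation equations in \cite{FLNV21}. Here the flux through the frequency $r$ only controls the product of the mass below $r/2$ and the square of the mass in $(r,2r)$, so it does not detect a narrow peak with little mass below it. Such a peak is unstable, though, since two waves with nearby frequencies amplify any wave of lower frequency. A mechanism of this kind underlies the analysis of the long time behaviour in \cite{EsVe15}. In Lemma~\ref{Ldouble} we turn it into an inequality which, for a steady state, bounds the mass in $(0,2r)$ by a multiple of the mass in $(0,r)$, up to a small error. This doubling property and the flux bound together give the upper bound in \eqref{KZ}, uniformly with respect to the regularisation.

%%%%%%%%%%%%%%%%
\section{Self-similar profiles: a regularised problem}\label{sec2}
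%%%%%%%%%%%%%%%%

From now on $\nu\in(1,5/2]$ is fixed, so that $\rho\in[-1,1/2)$, and we set
\[
a:=\max\{\rho,1/3\}\ ,\qquad \bar M(r):=\max\{r^{1/3},r^a\}\ .
\]
Note that $\kappa=1-2a$. Unless otherwise stated, $C$ and $c$ denote positive constants which depend only on $\nu$.

For $\eps\in[0,1]$, let $\cQ_\eps$ be defined by \eqref{Q} with $(yz)^{-1/2}$ replaced by
\[
k_\eps(y,z):=\big(\max\{y,\eps\}\max\{z,\eps\}\big)^{-1/2}\ .
\]
Given a non-negative function $h$ and $r>0$, we put $e_r(\omega):=(r-\omega)_+$ and
\[
M(r):=\int_0^rh\dd\omega\ ,\quad\Phi(r):=\int_0^\infty e_rh\dd\omega\ ,\quad D(r):=\cQ_\eps[h;e_r]\ ,\quad\mu_p(h):=\int_0^\infty\omega^ph\dd\omega\ .
\]
Observe that $\Phi'=M$ and $\Phi(r)\le rM(r)\le\Phi(2r)$.

For $\eps\in(0,10^{-3})$, the loss of mass at the origin is modelled by the operator
\[
\cR_\eps\vartheta(\omega):=\sigma_\eps(\omega)\Big[\frac{\vartheta(2\omega)}{2}-\vartheta(\omega)\Big]\ ,\qquad\sigma_\eps(\omega):=\frac{\eps^{1/6}}{\sqrt{\omega+\eps}}\ ,
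\]
which removes mass and preserves energy. The tail in Theorem~\ref{main}~(d) is generated by a source located at $L:=1/\eps$. We set
\[
(S_\eps,E_\eps):=(0,1)\ \text{ if }\rho=-1\ ,\qquad(S_\eps,E_\eps):=\Big(L^\rho,\frac{L^{1+\rho}}{1+\rho}\Big)\ \text{ if }\rho>-1\ .
\]
The regularised problem is to find $G_\eps\ge0$ such that
\begin{equation}\label{reg}
\int_0^\infty(\rho\vartheta+\omega\vartheta')\,G_\eps\dd\omega=\cQ_\eps[G_\eps;\vartheta]+\int_0^\infty G_\eps\,\cR_\eps\vartheta\dd\omega+S_\eps\vartheta(L)
\end{equation}
for all Lipschitz continuous functions $\vartheta$ on $[0,\infty)$. We write $M_\eps$, $\Phi_\eps$, and $D_\eps$ for the above quantities when $h=G_\eps$, and we define
\[
J_\eps:=\frac12\int_0^\infty\sigma_\eps G_\eps\dd\omega\ ,\qquad B_\eps(r):=\int_0^\infty\sigma_\eps(\omega)\min\Big\{\Big(\omega-\frac r2\Big)_+,\frac r2\Big\}G_\eps(\omega)\dd\omega\ .
\]
The choices $\vartheta=1$ and $\vartheta=e_r$ in \eqref{reg} give
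\begin{align}
J_\eps+\rho\,\mu_0(G_\eps)&=S_\eps\ ,\label{mass}\\
D_\eps(r)+B_\eps(r)+S_\eps(r-L)_+&=J_\eps r+(1+\rho)\Phi_\eps(r)-rM_\eps(r)\ ,\qquad r>0\ .\label{flux}
\end{align}
This section is devoted to the following result.

\begin{proposition}\label{prop}
There is $\eps_0\in(0,10^{-3})$ such that, for $\eps\in(0,\eps_0)$, equation \eqref{reg} has a non-negative solution $G_\eps\in L^1((0,\infty),(1+\omega^2)\mathrm{d}\omega)$ with $\mu_1(G_\eps)=E_\eps$ and the following properties.
\begin{itemize}
\item[(a)] $J_\eps\le C$ and, for $r\ge\eps$,
\begin{align}
M_\eps(r)&\le C\bar M(r)\ ,\label{pM}\\
M_\eps(2r)&\le C\big(M_\eps(r)+r^{1/2}+\eps^{1/12}r^{1/4}\big)\ .\label{pdouble}
\end{align}
\item[(b)] $rG_\eps(r)\le C(1+r^a)$ for a.e. $r\ge\eps$.
\item[(c)] If $\rho=-1$, then $\mu_0(G_\eps)+\mu_2(G_\eps)\le C$. If $\rho>-1$, then $|r^{1-\rho}G_\eps(r)-1|\le Cr^{-\kappa}$ for a.e. $r\in(1,L)$.
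\end{itemize}
\end{proposition}

The main step is the proof of \eqref{pM} for small $r$, which rests on \eqref{pdouble}. We begin with three lemmas on the collision term.

%%%%%%%%%%%%%%%%
\subsection{Convex test functions}
%%%%%%%%%%%%%%%%

The lower bound in the next lemma is known, see \cite{EsVe15,Lu13}.

\begin{lemma}\label{Lconv}
If $\vartheta$ is affine, then $\Delta_\vartheta=0$. If $\vartheta$ is convex, then $\delta^1_\vartheta\ge0$ and $\delta^2_\vartheta\ge0$. If in addition $\vartheta(0)=0$, then
\[
\Delta_\vartheta(x,y,z)\le2\chi_\vartheta(y,z)\ ,\qquad\chi_\vartheta(y,z):=\vartheta(y+z)-\vartheta(y)-\vartheta(z)\ .
\]
\end{lemma}

\begin{proof}
The first two statements are clear, since $x$ and $y$ lie between $x+y-z$ and $z$ and have the same sum. A convex function vanishing at zero is superadditive, and $\chi_\vartheta$ is non-negative and non-decreasing in each variable. Hence
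\[
\delta^1_\vartheta\le\vartheta(z+y)+\vartheta(z-y)-2\vartheta(z)\le\chi_\vartheta(y,z)\ ,\qquad\delta^2_\vartheta\le\chi_\vartheta(x,y)\le\chi_\vartheta(y,z)\ .\qedhere
\]
\end{proof}

In particular $D\ge0$. We now estimate $D$ from below and from above.

\begin{lemma}\label{Lflux}
Let $\eps\in[0,1]$, $r>0$, and let $h\in L^1_{loc}([0,\infty))$ be non-negative.
\begin{itemize}
\item[(a)] If $r\ge\eps$, then $M(r/2)\,[M(2r)-M(r)]^2\le128\sup_{[r,2r]}D$.
\item[(b)] Let $\gamma\in(0,1/2)$ and set
\[
Y(r):=\sup_{s\ge r}\Big\{\Big(\frac rs\Big)^\gamma M(s)\Big\}\ ,\qquad Z(r):=\sup_{s\ge r}\Big\{\Big(\frac rs\Big)^\gamma\int_{s/2}^sh\dd\omega\Big\}\le Y(r)\ .
\]
There is $C_\gamma$ depending only on $\gamma$ such that
\begin{equation}\label{Dup}
\int_0^\infty\min\Big\{1,\sqrt{\frac r\omega}\Big\}h\dd\omega\le C_\gamma Y(r)\ ,\qquad D(r)\le C_\gamma Y(r)^3\ ,
\end{equation}
and, for $j\ge1$, the contribution of $\{z>2^jr\}$ to $D(r)$ is at most $C_\gamma2^{-j(1-2\gamma)}Y(r)^3$. Moreover,
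\begin{equation}\label{Dprime}
|D'(r)|\le C_\gamma Z(r)\left[\frac{Y(r)^2}{r}+\frac1{\sqrt r}\int_0^{2r}\frac{M(y)h(y)}{\sqrt{\max\{y,\eps\}}}\dd y\right]\quad\text{a.e.}\ ,
\end{equation}
$D$ being Lipschitz continuous on any interval where the right hand side is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
A direct computation gives
\begin{equation}\label{tents}
\delta^1_{e_r}=\big(y-x-|z-r|\big)_+\ ,\qquad\delta^2_{e_r}=\big(\min\{r-(x+y-z),\,z-y,\,z-r\}\big)_+\ \text{ if }z<x+y\ .
\end{equation}

(a) We split $[r,2r]$ into four intervals of length $r/4$ and pick one, say $I$, with $\int_Ih\ge[M(2r)-M(r)]/4$. Let $s\in I$. For $x<r/2$ and $y<z$ in $I$, we have $\Delta_{e_s}\ge r/4$ and $k_\eps(y,z)\ge1/(2r)$. Thus $D(s)\ge M(r/2)(\int_Ih)^2/8$.

(b) The first integral in \eqref{Dup} equals $\frac{\sqrt r}2\int_r^\infty s^{-3/2}M(s)\dd s\le Y(r)/(1-2\gamma)$. Next, if $\delta^1_{e_r}>0$, then $x<r$ and $r/2<z<y+r$. If $\delta^2_{e_r}>0$, then $r<z<2y$ and $w\le\sqrt{r/x}$. Both functions in \eqref{tents} are bounded by $\min\{y,r\}$ and are $1$-Lipschitz continuous in $r$. Hence
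\begin{equation}\label{Xi}
\Delta_{e_r}\le2\min\{y,r\}\,\Xi_r\ ,\qquad|\partial_r\Delta_{e_r}|\le2\,\Xi_r\ ,\qquad\Xi_r:=\min\Big\{1,\sqrt{\frac rx}\Big\}\mathbf 1_{\{r/2<z<2y+r\}}\ .
\end{equation}
If $2^jr<z\le2^{j+1}r$ with $j\ge1$ and $\Xi_r>0$, then $y>z/4$ and $k_\eps\le2^{1-j}/r$. We integrate in $x$ with the first bound in \eqref{Dup}, and then in $y$ and $z$. This shows that the integral of $\Xi_rk_\eps h(x)h(y)h(z)$ over this region is at most $C_\gamma2^{-j(1-2\gamma)}Y(r)^2Z(r)/r$, which is summable in $j$.

It remains to consider $r/2<z\le2r$. Since $yk_\eps\le1$, this region contributes at most $4M(2r)^3$ to $D(r)$. Its contribution to the integral of $\Xi_rk_\eps h(x)h(y)h(z)$ is bounded by the second term in \eqref{Dprime}. The conclusion follows from \eqref{Xi} and Fubini's theorem.
\end{proof}

%%%%%%%%%%%%%%%%
\subsection{A doubling inequality}
%%%%%%%%%%%%%%%%

We fix $\eta:=10^{-6}$ and introduce the test function
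\[
\tau_r(\omega):=e_r(\omega)-\frac1\eta e_{\eta r}(\omega)=\min\Big\{\frac{1-\eta}\eta\,\omega\,,\,(r-\omega)_+\Big\}\ .
\]
It is linear on $[0,\eta r]$, convex and non-increasing on $[\eta r,\infty)$, and $\tau_r(\omega)/\omega$ is non-increasing. The point of the next lemma is that both terms in the lower bound are proportional to the same quantity $X$, however small it may be.

\begin{lemma}\label{Ldouble}
Let $h\in L^1(0,\infty)$ be non-negative, $\eps\in(0,1]$, $r\ge\eps$, and $X:=\int_0^\infty\tau_rh\dd\omega$. Then
\[
\cQ_\eps[h;\tau_r]\ge\frac Xr\left[\frac{[M(2r)-M(r)]^2}{320}-\frac{24}\eta M(r)M(2r)\right]\ .
\]
\end{lemma}

\begin{proof}
Replacing $(h,\eps)$ by $(rh(r\,\cdot),\eps/r)$, we may assume that $r=1$, and we write $\tau=\tau_1$. The region $\{x>1\}$ gives a non-negative contribution, since there $\Delta_\tau=w\tau(x+y-z)$. Two regions remain.

\smallskip
\noindent\textit{The region $\{y<1\}$.} If $z\le\eta/2$, then all the arguments in \eqref{Delta} lie in $[0,\eta]$ and $\Delta_\tau=0$. Let $z>\eta/2$. If $w>0$, then $z<2y<2$ and $k_\eps\le1/y\le4/\eta$, so that
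\[
k_\eps w\,\delta^2_\tau\ge-\frac4\eta\big[\tau(x)+\tau(y)\big]\mathbf 1_{\{z<2\}}\ .
\]
If $y\ge\eta/2$, then $k_\eps\delta^1_\tau\ge-4\tau(z)/\eta$. If $y<\eta/2$, then \eqref{tents} gives $\delta^1_\tau\ge-(y-|z-\eta|)_+/\eta$. This bound vanishes unless $|z-\eta|<\eta/2$, in which case $\tau(z)\ge1/3$. As $k_\eps\le1/y$, we again find $k_\eps\delta^1_\tau\ge-4\tau(z)/\eta$. The contribution of this region is thus at least $-(24/\eta)XM(1)M(2)$.

\smallskip
\noindent\textit{The region $\{x<1<y\}$.} Here $k_\eps=(yz)^{-1/2}$ and, with $s:=z-y$,
\[
\Delta_\tau=\tau(x+s)+w\,\big[\tau(x-s)-\tau(x)\big]\ ,\qquad w=\sqrt{(1-s/x)_+}\ .
\]
We claim that
\begin{equation}\label{claim}
\Delta_\tau\ge\tau(x)\Big[\frac1{10}\mathbf 1_{\{s\le1/8\}}-2\sqrt\eta\,\mathbf 1_{\{s<1\}}\Big]\ .
\end{equation}

Assume first that $x<1/4$. If $s>1/4$, then $w=0$ and $\Delta_\tau\ge0$. Let $s\le1/4$. Either $x+s\le\eta$ and $\tau(x+s)\ge\tau(x)$, or $\tau(x+s)=1-x-s\ge1/2$. In both cases $\tau(x+s)\ge\tau(x)/2$. For $s<x$, the monotonicity of $\tau(\omega)/\omega$ gives
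\[
w\,\big[\tau(x)-\tau(x-s)\big]\le\frac sx\sqrt{1-\frac sx}\ \tau(x)\le\frac2{3\sqrt3}\,\tau(x)\le\frac25\,\tau(x)\ .
\]
Hence $\Delta_\tau\ge\tau(x)/10$.

Assume next that $x\ge1/4$. If $s\le1/8$, then $x-s\ge\eta$ and $w\ge1/\sqrt2$, so that, by convexity,
\[
\Delta_\tau\ge w\,\big[\tau(x+s)+\tau(x-s)-\tau(x)\big]\ge\tau(x)/\sqrt2\ .
\]
For any $s$, we have $\Delta_\tau\ge0$ unless $0<x-s<\eta$. In that case $s<1$ and $w\le2\sqrt\eta$. This proves \eqref{claim}.

We now compare the pairs $(y,z)$ counted by the two terms of \eqref{claim}. For $j\ge0$, let
\[
t_j:=1+\frac j8\ ,\qquad p_j:=\frac1{\sqrt{t_j}}\int_{t_j}^{t_{j+1}}h\dd\omega\ ,\qquad P:=\sum_{j\ge0}p_j^2<\infty\ .
\]
Keeping only the pairs which lie in the same interval and using $t_{j+1}\le9t_j/8$, we find
\[
\iint_{1<y<z\le y+1/8}\frac{h(y)h(z)}{\sqrt{yz}}\dd y\dd z\ge\frac49P\ .
\]
By the Cauchy-Schwarz inequality,
\[
\iint_{1<y<z<y+1}\frac{h(y)h(z)}{\sqrt{yz}}\dd y\dd z\le\sum_{i=0}^8\sum_{j\ge0}p_jp_{j+i}\le9P\ .
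\]
The contribution of this region is therefore at least $2X(4/90-18\sqrt\eta)P\ge XP/20$. Since $P\ge\sum_{j=0}^7p_j^2\ge[M(2)-M(1)]^2/16$, the proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%
\subsection{Invariant set}
%%%%%%%%%%%%%%%%

Equation \eqref{reg} is the stationary version of an evolution equation in scaling variables. It is enough to find a set which is invariant under one semi-implicit Euler step of that equation, and this spares us the study of the Cauchy problem.

\begin{lemma}\label{Lfix}
For $\eps\in(0,10^{-3})$, there is a non-negative solution $G_\eps\in L^1((0,\infty),(1+\omega^2)\mathrm{d}\omega)$ to \eqref{reg} which satisfies $\mu_1(G_\eps)=E_\eps$ and is positive in a neighbourhood of zero. If $\rho=-1$, then $\mu_2(G_\eps)\le8\mu_0(G_\eps)^2+1$.
\end{lemma}

\begin{proof}
We put $\bar\sigma:=\sigma_\eps(\eps)\ge4$ and
\[
A_0:=S_\eps+\frac{\bar\sigma E_\eps}{2\eps}\ ,\qquad A_2:=8A_0^2E_\eps+E_\eps+2S_\eps L^2\ ,\qquad\Lambda:=\frac{2A_0^2}\eps+\sigma_\eps(0)+2\ .
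\]
Let $\mathcal Z_\eps$ be the set of non-negative measures $H$ on $[0,\infty)$ such that
\[
\mu_0(H)\le A_0\ ,\qquad\mu_1(H)=E_\eps\ ,\qquad\mu_2(H)\le A_2\ .
\]
This set contains the Dirac measure at $1$ with mass $E_\eps$. It is convex and, by Prokhorov's theorem, compact for the narrow topology. For $H\in\mathcal Z_\eps$, we define a finite measure $F_H$ by
\begin{equation}\label{F}
\langle F_H,\vartheta\rangle:=\langle H,\Lambda\vartheta+\cR_\eps\vartheta\rangle+S_\eps\vartheta(L)+\frac13\int_{[0,\infty)^3}k_\eps(y,z)\Delta_\vartheta(x,y,z)\dd H^{\otimes3}\ ,
\end{equation}
where $(x,y,z)$ is the non-decreasing rearrangement of the variable of integration. The last term is $\cQ_\eps[H;\vartheta]$ when $H$ has a density. For $\vartheta\ge0$, we have $k_\eps\Delta_\vartheta\ge-2[\vartheta(x)+\vartheta(y)+\vartheta(z)]/\eps$ and $\cR_\eps\vartheta\ge-\sigma_\eps(0)\vartheta$. The choice of $\Lambda$ thus ensures that $F_H\ge0$. With $q:=\Lambda+\rho\ge1$, we define the non-negative measure $\mathcal TH$ by
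\begin{equation}\label{T}
\langle\mathcal TH,\vartheta\rangle:=\int_{[0,\infty)}\int_0^1\vartheta(u\omega)u^{q-1}\dd u\ F_H(\mathrm d\omega)\ ,
\end{equation}
so that $\mu_p(\mathcal TH)=\mu_p(F_H)/(q+p)$.

We check that $\mathcal T$ maps $\mathcal Z_\eps$ into itself. First, $\mu_1(F_H)=\Lambda E_\eps+S_\eps L=(q+1)E_\eps$. Next, $\langle H,\sigma_\eps\rangle\ge\bar\sigma(\mu_0(H)-E_\eps/\eps)$, whence
\[
\mu_0(F_H)=\Lambda\mu_0(H)-\frac12\langle H,\sigma_\eps\rangle+S_\eps\le\Big(\Lambda-\frac{\bar\sigma}2\Big)\mu_0(H)+A_0\le qA_0\ .
\]
Finally, for $\vartheta(\omega)=\omega^2$, Lemma~\ref{Lconv} gives $k_\eps\Delta_\vartheta\le4\sqrt{yz}\le4(x+y+z)$, while $\cR_\eps\vartheta=\sigma_\eps\omega^2\le(\omega+\omega^2)/2$. Thus
\begin{equation}\label{second}
\mu_2(F_H)\le\Big(\Lambda+\frac12\Big)\mu_2(H)+4\mu_0(H)^2E_\eps+\frac{E_\eps}2+S_\eps L^2\le(\Lambda+1)A_2\le(q+2)A_2\ .
\end{equation}

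If $\vartheta$ is bounded and continuous, then so is $k_\eps\Delta_\vartheta$. Indeed, $w$ is discontinuous only at points where $x=0$, and $\delta^2_\vartheta$ tends to zero there. Hence $\mathcal T$ is narrowly continuous, and the Schauder-Tychonoff theorem provides a fixed point $G_\eps\in\mathcal Z_\eps$.

Let $F:=F_{G_\eps}$. By \eqref{T}, the measure $G_\eps$ has the density $\omega^{q-1}\int_{[\omega,\infty)}s^{-q}F(\mathrm ds)$ on $(0,\infty)$. This density is positive near zero because $\mu_1(F)>0$. For $\vartheta=\mathbf 1_{\{0\}}$, the function $\Delta_\vartheta$ is the indicator of $\{x=0<y=z\}$, which is therefore negligible for $G_\eps^{\otimes3}$. Then \eqref{F} and \eqref{T} give
\[
qG_\eps(\{0\})=F(\{0\})=\big(\Lambda-\sigma_\eps(0)/2\big)G_\eps(\{0\})\ ,
\]
and $G_\eps(\{0\})=0$ since $\sigma_\eps(0)/2>1\ge-\rho$. Consequently, $G_\eps\in L^1(0,\infty)$. For a Lipschitz continuous function $\vartheta$, formula \eqref{T} yields $\langle G_\eps,q\vartheta+\omega\vartheta'\rangle=\langle F,\vartheta\rangle$, which is \eqref{reg}. If $\rho=-1$, the last statement follows from $(\Lambda+1)\mu_2(G_\eps)=\mu_2(F)$ and the first inequality in \eqref{second}.
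\end{proof}

In the rest of this section, $G_\eps$ is the solution given by Lemma~\ref{Lfix}, and we derive bounds which do not depend on $\eps$.

%%%%%%%%%%%%%%%%
\subsection{Large frequencies}
%%%%%%%%%%%%%%%%

\begin{lemma}\label{Llarge}
We have $J_\eps\le C(1+M_\eps(1))$ and $M_\eps(2r)-M_\eps(r)\le Cr^\rho$ for $r\ge1$.
\end{lemma}

\begin{proof}
\textit{The case $\rho<0$.} Let $W(r):=\int_0^\infty\min\{\omega,r\}G_\eps\dd\omega=r\mu_0(G_\eps)-\Phi_\eps(r)$. If $\rho=-1$, then $W\le1$. If $\rho\in(-1,0)$, then \eqref{mass} and \eqref{flux} give
\[
rW'(r)-(1+\rho)W(r)=D_\eps(r)+B_\eps(r)-S_\eps\min\{r,L\}\ge-L^\rho\min\{r,L\}\ .
\]
Since $W$ is bounded, integration over $(r,\infty)$ leads to
\[
r^{-1-\rho}W(r)\le L^\rho\int_0^\infty\frac{\min\{s,L\}}{s^{2+\rho}}\dd s=\frac1{|\rho|}+\frac1{1+\rho}\ .
\]
In both cases $\int_r^\infty G_\eps\dd\omega\le W(r)/r\le Cr^\rho$. The bound on $J_\eps$ then follows from \eqref{mass}, as $S_\eps\le1$.

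\smallskip
\noindent\textit{The case $\rho=0$.} Here $J_\eps=1$ by \eqref{mass}, and \eqref{flux} gives $\int_0^r\omega G_\eps\dd\omega=rM_\eps(r)-\Phi_\eps(r)\le r$. Hence $M_\eps(2r)-M_\eps(r)\le2$.

\smallskip
\noindent\textit{The case $\rho>0$.} We set $\Psi(r):=\Phi_\eps(r)+J_\eps r/\rho$ and $K(r):=\sup_{s\ge r}\{s^{-\rho}M_\eps(s)\}$. The function $K$ is continuous and non-increasing, and it tends to zero at infinity. The right hand side of \eqref{flux} is $(1+\rho)\Psi-r\Psi'$ and $\Psi$ grows linearly, so that
\[
r^{-1-\rho}\Psi(r)=\int_r^\infty\big[D_\eps(s)+B_\eps(s)+L^\rho(s-L)_+\big]s^{-2-\rho}\dd s\ .
\]
The last term contributes at most $b:=1/(\rho(1+\rho))$. From the definitions of $B_\eps$ and $\sigma_\eps$,
\begin{equation}\label{Bup}
B_\eps(s)\le\eps^{1/6}\sqrt s\int_0^\infty\min\Big\{1,\sqrt{\frac s\omega}\Big\}G_\eps\dd\omega\ .
\end{equation}
For $s\ge r$, we deduce from \eqref{Dup} with $\gamma=\rho$ that $D_\eps(s)\le CK(r)^3s^{3\rho}$ and $B_\eps(s)\le CK(r)s^{\rho+1/2}$. Therefore
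\begin{equation}\label{Psi}
r^{-1-\rho}\Psi(r)\le b+C\big[K(r)^3r^{2\rho-1}+K(r)r^{-1/2}\big]\ .
\end{equation}
The right hand side is non-increasing in $r$. Since $M_\eps(s)\le\Psi(2s)/s$ and $2^{1+\rho}<3$, we obtain
\[
K(r)\le3b+C\big[K(r)^3r^{2\rho-1}+K(r)r^{-1/2}\big]\ .
\]
As $\rho<1/2$, there is $r_0\ge1$ depending only on $\nu$ such that this inequality rules out $K(r)=4b$ for $r\ge r_0$. By continuity, $K(r_0)<4b$. Thus $M_\eps(r)\le Cr^\rho$ for $r\ge1$, and $J_\eps\le\rho\Psi(r_0)/r_0\le C$ by \eqref{Psi}.
\end{proof}

%%%%%%%%%%%%%%%%
\subsection{Small frequencies}
%%%%%%%%%%%%%%%%

\begin{lemma}\label{Lsmall}
There is $\eps_0\in(0,10^{-3})$ such that Proposition~\ref{prop}~(a) holds for $\eps\in(0,\eps_0)$.
\end{lemma}

\begin{proof}
Let $r\ge\eps$, $m(r):=M_\eps(2r)-M_\eps(r)$, and $X:=\int_0^\infty\tau_rG_\eps\dd\omega$. Note that $X>0$ by Lemma~\ref{Lfix}. We have $\omega\tau_r'\le\tau_r$. Moreover, $\cR_\eps\tau_r$ vanishes on $[0,\eta r/2]$, so that $\cR_\eps\tau_r\ge-\sigma_\eps(\eta r/2)\tau_r$ everywhere. Equation \eqref{reg} with $\vartheta=\tau_r$ then gives
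\[
\cQ_\eps[G_\eps;\tau_r]\le\big[1+\rho+\sigma_\eps(\eta r/2)\big]X\le C\big(1+\eps^{1/6}r^{-1/2}\big)X\ .
\]
We combine this with Lemma~\ref{Ldouble} and divide by $X$ to find
\[
m(r)^2\le C\Big[M_\eps(r)\big(M_\eps(r)+m(r)\big)+r+\eps^{1/6}r^{1/2}\Big]\ .
\]
Young's inequality now gives \eqref{pdouble}.

Next, let $r\in[2\eps,1]$ and $N:=1+M_\eps(1)$. Applying \eqref{pdouble} twice, we obtain
\[
m(r)\le M_\eps(2r)\le C\big(M_\eps(r/2)+r^{1/3}\big)\ .
\]
By \eqref{flux} and Lemma~\ref{Llarge}, $D_\eps(s)\le s(J_\eps+\rho M_\eps(s))\le CNs$ for $s\le2$. Lemma~\ref{Lflux}~(a) then gives $M_\eps(r/2)m(r)^2\le CNr$. Hence $m(r)^3\le CNr+Cr^{1/3}m(r)^2$, that is,
\[
m(r)\le C(Nr)^{1/3}\ ,\qquad r\in[2\eps,1]\ .
\]
The lowest frequencies are controlled by the regularisation, since
\[
M_\eps(4\eps)\le\frac{2J_\eps}{\sigma_\eps(4\eps)}\le CN\eps^{1/3}\ .
\]
Summing over dyadic intervals, we arrive at
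\[
M_\eps(r)\le C(Nr)^{1/3}+CN\eps^{1/3}\ ,\qquad r\in[\eps,1]\ .
\]
For $r=1$, this reads $N\le1+CN^{1/3}+CN\eps^{1/3}$. Thus $N\le C$ when $\eps<\eps_0$ and $\eps_0$ is small enough. This proves \eqref{pM} for $r\le1$. The bound on $J_\eps$ and \eqref{pM} for $r\ge1$ follow from Lemma~\ref{Llarge}.
\end{proof}

%%%%%%%%%%%%%%%%
\subsection{Pointwise estimates}
%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\eps\in(0,\eps_0)$. It remains to prove (b) and (c). We apply Lemma~\ref{Lflux}~(b) with $h=G_\eps$ and $\gamma=a$. For $r\ge\eps$, \eqref{pM} gives $Y(r)\le C\bar M(r)$. Since $\bar M(s)^2/\sqrt s\le(s/r)^{1/6}\bar M(r)^2/\sqrt r$ for $s\le r$, a dyadic decomposition shows that the integral in \eqref{Dprime} is at most $C\bar M(r)^2/\sqrt r$. Hence
\begin{equation}\label{Dprime2}
|D_\eps'(r)|\le CZ(r)\frac{\bar M(r)^2}r\quad\text{ for a.e. }r\ge\eps\ .
\end{equation}
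Moreover, $Z(r)\le Cr^{1/3}$ for $r\in[\eps,1]$, and $Z(r)\le Cr^\rho$ for $r\ge1$ by Lemma~\ref{Llarge}. We also have $|B_\eps'(r)|\le\frac12\int_{r/2}^\infty\sigma_\eps G_\eps\dd\omega$. This is at most $J_\eps$, and at most $Cr^{\rho-1/2}$ if $r\ge1$. As $\kappa=1-2a\le1/3$, we conclude that
\begin{equation}\label{DB}
|D_\eps'|+|B_\eps'|\le C\ \text{ a.e. in }(\eps,1)\ ,\qquad|D_\eps'(r)|+|B_\eps'(r)|\le Cr^{\rho-\kappa}\ \text{ for a.e. }r>1\ .
\end{equation}
Differentiating \eqref{flux}, we find
\begin{equation}\label{pointwise}
rG_\eps(r)=V(r)-D_\eps'(r)-B_\eps'(r)\ ,\qquad V(r):=J_\eps+\rho M_\eps(r)-S_\eps\mathbf 1_{\{r>L\}}\ .
\end{equation}
Property (b) follows from \eqref{pM}, \eqref{DB}, and \eqref{pointwise}.

If $\rho=-1$, then $\mu_0(G_\eps)=J_\eps\le C$ by \eqref{mass}, and Lemma~\ref{Lfix} gives the bound on $\mu_2(G_\eps)$. Let $\rho>-1$. By \eqref{pointwise}, the function $r^{-\rho}V(r)$ has derivative $-\rho r^{-1-\rho}(D_\eps'+B_\eps')$ away from $L$, and it has a jump equal to $-1$ at $L$. It tends to zero at infinity, because \eqref{mass} gives $V(r)=-\rho\int_r^\infty G_\eps\dd\omega=O(r^{-2})$ for $r>L$. Hence, for $r\in(1,L)$,
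\[
r^{-\rho}V(r)=1+\rho\int_r^\infty s^{-1-\rho}\big(D_\eps'+B_\eps'\big)(s)\dd s\ .
\]
Together with \eqref{DB} and \eqref{pointwise}, this proves (c).
\end{proof}

%%%%%%%%%%%%%%%%
\section{Self-similar profiles}\label{sec3}
%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{main}. By \eqref{pM}, Proposition~\ref{prop}~(b), and the Dunford-Pettis theorem, there are a sequence $\eps_j\to0$, a number $J\ge0$, and a function $G\ge0$ such that
\[
J_{\eps_j}\to J\ ,\qquad G_{\eps_j}\rightharpoonup G\ \text{ in }L^1(0,R)\ \text{ for all }R>0\ .
\]
From now on, $M$, $\Phi$, and $D$ refer to $h=G$ and $\eps=0$. Passing to the limit in Proposition~\ref{prop}, we obtain, for $r>0$,
\begin{equation}\label{limits}
M(r)\le C\bar M(r)\ ,\qquad M(2r)\le C\big(M(r)+\sqrt r\big)\ ,\qquad rG(r)\le C(1+r^a)\ \text{ a.e.}
\end{equation}
If $\rho>-1$, we also have $|r^{1-\rho}G(r)-1|\le Cr^{-\kappa}$ for a.e. $r>1$. If $\rho=-1$, the bound on $\mu_2(G_\eps)$ and \eqref{mass} give $\mu_1(G)=1$ and $\mu_0(G)=J$. In all cases $G\not\equiv0$.

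\medskip
\noindent\textit{The limit equation.} Fix $r>0$. The functions $k_{\eps_j}\Delta_{e_r}$ are bounded by $2$ according to \eqref{Xi}, and they converge pointwise to $k_0\Delta_{e_r}$. The products $G_{\eps_j}(x)G_{\eps_j}(y)G_{\eps_j}(z)$ converge weakly in $L^1((0,R)^3)$ to $G(x)G(y)G(z)$. By Egorov's theorem, the contribution of $\{z<R\}$ to $D_{\eps_j}(r)$ converges to its contribution to $D(r)$. That of $\{z>R\}$ is small for large $R$, uniformly in $j$, by \eqref{pM} and Lemma~\ref{Lflux}~(b). Hence $D_{\eps_j}(r)\to D(r)$. Also, $B_{\eps_j}(r)\to0$ by \eqref{Dup} and \eqref{Bup}. We may thus pass to the limit in \eqref{flux} and get
\begin{equation}\label{fluxlim}
D(r)=Jr+(1+\rho)\Phi(r)-rM(r)\ ,\qquad r>0\ .
\end{equation}
Any $\vartheta\in C_c^2([0,\infty))$ can be written as $\vartheta=\int_0^\infty\vartheta''(r)e_r\dd r$. Multiplying \eqref{fluxlim} by $\vartheta''(r)$ and integrating gives \eqref{weak}. Fubini's theorem applies because $\Delta_{e_r}\ge0$ and $D$ is locally bounded.

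\medskip
\noindent\textit{Regularity.} Let $\psi:=G/\sqrt\omega$. By \eqref{limits}, $\psi$ is bounded and integrable on $(\delta,\infty)$ for each $\delta>0$, and $\int_0^1M(y)G(y)y^{-1/2}\dd y<\infty$. Consequently,
\[
U:=\int_0^\infty\!\!\int_0^\infty\min\{1,\sqrt\omega,\sqrt{\omega_*}\}\,\psi(\omega)\psi(\omega_*)\dd\omega\dd\omega_*<\infty\ .
\]
Let $\omega_1$ range in a compact subset of $(0,\infty)$. Any two of $\omega_2$, $\omega_3$, $\omega_4$ may be used as variables of integration in \eqref{coll}. Each of the three terms containing $\psi(\omega_1)$ is therefore bounded by a multiple of $U\psi(\omega_1)$. In the term $\psi_2\psi_3\psi_4$ we may assume by symmetry that $\omega_4\ge\omega_3$, whence $\omega_4\ge\omega_1/2$. Integrating in $(\omega_2,\omega_3)$, we bound this term by a multiple of $U\|\psi\|_{L^\infty(\omega_1/2,\infty)}$.

The four terms are thus locally bounded, and \eqref{sym} and \eqref{weak} show that
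\begin{equation}\label{ode}
\rho G-(\omega G)'=\sqrt\omega\ \cC\psi
\end{equation}
in the sense of distributions on $(0,\infty)$. Hence $\psi$ is locally Lipschitz continuous. The same bounds and the dominated convergence theorem now show that $\cC\psi$ is continuous, so that $\psi\in C^1(0,\infty)$. Since \eqref{ode} is equivalent to \eqref{profile}, we have proved (a) and (d).

\medskip
\noindent\textit{Positivity of $\psi$.} The negative terms in $\cC\psi$ contain the factor $\psi(\omega_1)$. By \eqref{ode}, $(\omega G)'$ is then locally bounded from above by a multiple of $G$. By Gronwall's lemma, if $G$ vanishes at some $\omega_0>0$, then it vanishes on $[\omega_0,\infty)$. This is excluded by (d) when $\rho>-1$. When $\rho=-1$, identity \eqref{fluxlim} reads
\begin{equation}\label{fluxE}
D(r)=r\int_r^\infty G\dd\omega\ ,\qquad r>0\ .
\end{equation}
If $G$ had a zero, it would have a smallest one $\omega_0>0$, and $D(\omega_0)$ would vanish. But $G>0$ on $(0,\omega_0)$ and, by \eqref{tents}, $\delta^1_{e_{\omega_0}}>0$ for $x<\omega_0/3$ and $2\omega_0/3<y<z<\omega_0$. Thus $D(\omega_0)>0$, a contradiction.

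\medskip
\noindent\textit{Positivity of $J$.} If $\rho\le0$, then \eqref{fluxlim} gives $Jr\ge rM(r)-\Phi(r)=\int_0^r\omega G\dd\omega>0$. Let $\rho>0$ and assume for contradiction that $J=0$. Then $D(r)\le\rho rM(r)$, and Lemma~\ref{Lflux}~(a) and \eqref{limits} give
\[
M(r/2)[M(2r)-M(r)]^2\le CrM(2r)\ ,\qquad M(2r)\le C\big(M(r/2)+\sqrt r\big)\ .
\]
Whether or not $M(r/2)\ge\sqrt r$, it follows that $M(2r)-M(r)\le C\sqrt r$. Hence $M(r)\le C\sqrt r$ and, since $\rho<1/2$, $r^{-1-\rho}\Phi(r)\to0$ as $r\to0$. However, this function is non-increasing by \eqref{fluxlim}, as $D\ge0$ and $J=0$. Therefore $\Phi\equiv0$, which is impossible.

\medskip
\noindent\textit{Behaviour for small frequencies.} The upper bound in \eqref{KZ} is contained in \eqref{limits}. For the lower bound, we use Lemma~\ref{Lflux}~(b) with a fixed $\gamma\in(a,1/2)$. For small $r$, \eqref{fluxlim} gives $D(r)\ge Jr/2$, so that $Y(r)\ge c(Jr)^{1/3}$. On the other hand, for $R>1$ and $r\le1/R$, we infer from \eqref{limits} that
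\[
Y(r)\le\max\big\{M(Rr)\,,\,CR^{1/3-\gamma}r^{1/3}\big\}\ .
\]
We fix $R$ so large that $CR^{1/3-\gamma}<cJ^{1/3}$ and conclude that $M(Rr)\ge c(Jr)^{1/3}$ for small $r$. As $G$ is positive, \eqref{KZ} follows, and (b) is proved.

\medskip
\noindent\textit{Behaviour for large frequencies when $\nu=5/2$.} We estimate the moments $\mu_p=\mu_p(G)$ recursively, in the spirit of \cite{Boby97}. Let $p\ge2$ be an integer. We multiply \eqref{fluxE} by $p(p-1)r^{p-2}$ and integrate. Since $\Delta_{e_r}=\Delta_{(\cdot-r)_+}$, Tonelli's theorem gives $(p-1)\mu_p=\cQ[G;\omega^p]$. By Lemma~\ref{Lconv} and the inequality $(yz)^{-1/2}\le(1/y+1/z)/2$,
\[
(p-1)\mu_p\le2\mu_0\int_0^\infty\!\!\int_0^\infty\frac{(y+z)^p-y^p-z^p}{\sqrt{yz}}\,G(y)G(z)\dd y\dd z\le2\mu_0\sum_{i=1}^{p-1}\binom pi\mu_{i-1}\mu_{p-i}\ .
\]
With $A:=\max\{2\mu_0^2,1/\mu_0\}$, an induction gives $\mu_p\le\mu_0A^pp!$ for all $p\ge0$. Hence $\int_0^\infty e^{\omega/(2A)}G\dd\omega<\infty$, and both $\int_r^\infty G\dd\omega$ and $Z(r)$ decay exponentially as $r\to\infty$. Thanks to \eqref{limits}, the bound \eqref{Dprime2} also holds for $G$, so that $D'$ decays exponentially as well. Finally, \eqref{fluxE} gives $rG(r)=\int_r^\infty G\dd\omega-D'(r)$. This proves (c) and completes the proof of Theorem~\ref{main}.\qed

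\begin{remark}\label{rem2}
Let $\nu>5/2$, that is, $\rho<-1$, and let $G\in L^1(0,\infty)$ be non-negative and satisfy \eqref{weak} for some $J\in\mathbb R$. Then $G=0$. Indeed, \eqref{weak} is equivalent to \eqref{fluxlim}, and \eqref{Xi} shows that $D(r)\le4\mu_0(G)^2\int_{r/2}^\infty G\dd\omega$, which tends to zero as $r\to\infty$. Dividing \eqref{fluxlim} by $r$ and letting $r\to\infty$ gives $J=-\rho\mu_0(G)$. Identity \eqref{fluxlim} then implies that $D(r)\ge|1+\rho|\int_0^\infty\min\{\omega,r\}G\dd\omega$, and the claim follows by letting $r\to\infty$ once more.
\end{remark}

%%%%%%%%%%%%%%%%
\end{document}
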